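# Secret Sharing and Symmetric Private Information Retrieval beyond Linear Protocols in Quantum Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayashi and Song showed that linear protocols for quantum secret sharing (SS) and for quantum symmetric private information retrieval (SPIR) are both described by symplectic multi-target monotone span programs (MMSPs). This paper studies their relation without assuming linearity. First, for every access structure, we convert every classical SS protocol, and every locally generated quantum one, into an SPIR protocol of the same rate. Second, we prove that linear structure is forced in optimal quantum SPIR. When $t\ge2$ out of $n=2t$ servers collude, every protocol of optimal rate returns Weyl translates of one stabilizer state, whatever entanglement and operations the servers use. For $t>n/2$, the same holds with a stabilizer code state if the servers act unitarily. This gives a necessary and sufficient condition, in terms of MMSPs, for the existence of these protocols in each dimension. Third, we show that quantum SS and quantum SPIR are inequivalent. With four parties, two of which collude, rate-one SS exists in every dimension $d\ge3$, while rate-one SPIR exists if and only if $d\not\equiv2\pmod4$.

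## I. Introduction

Secret sharing (SS) [1] and symmetric private information retrieval (SPIR) [2] are basic tools of information-theoretic cryptography, and both become more efficient with quantum communication. In SS, a dealer splits a secret so that qualified sets of players recover it and forbidden sets learn nothing. In SPIR, a user obtains one file from several servers and learns nothing about the other files, while forbidden sets of servers do not learn which file was requested.

The two tasks are closely related. Song and Hayashi [3] converted arbitrary classical SPIR protocols into SS protocols, but obtained the reverse conversion only for linear protocols. Hayashi and Song [4] extended this picture to the classical-quantum (CQ) and entanglement-assisted (EA) settings. Their main result says that linear quantum SS and standard linear quantum SPIR protocols correspond one to one, and that both are secure exactly when their matrices form a symplectic MMSP. With $n$ servers, of which $r$ respond and $t\ge n/2$ collude, it yields the rate $2(r-t)/n$. The other constructions of this rate known to us [5]–[7] also use the stabilizer formalism. **To our knowledge, it has remained open whether the correspondence holds for non-linear protocols, and whether optimal quantum SPIR needs the stabilizer formalism.**

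This paper addresses both questions, as summarized in Table I. The correspondence holds without linearity in the classical setting, but fails in the CQ setting. The failure is caused by a rigidity phenomenon: an optimal CQSPIR protocol must have so many local symmetries that they generate a stabilizer group, whereas an optimal CQSS protocol need not have them. Consequently, the MMSP condition of [4] is necessary for a much larger class of protocols than the linear ones.

**Table I. Comparison with existing results**

| | [3], [4] | This paper |
|---|---|---|
| Classical SS $\Rightarrow$ SPIR | linear protocols | all protocols (Corollary 1) |
| Optimal CQSPIR $\Rightarrow$ MMSP, $r=n=2t\ge4$ | linear protocols | all protocols, also with small errors (Theorem 3) |
| Optimal CQSPIR $\Rightarrow$ MMSP, $r=n<2t$ | linear protocols | all unitary protocols (Theorem 3) |
| CQSS $\Rightarrow$ CQSPIR | linear protocols | true if locally generated (Theorem 1), false in general (Corollary 2) |

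Several ingredients come from earlier work. Sharing a truth table is the trivial form of function secret sharing [8], and we add a random shuffle to obtain server secrecy. Lemma 4 is the usual equality analysis of a Singleton-type bound; see, e.g., [9]. Lemma 5 is related to the fact that causal unitaries are products [10]. Our Weyl groups are the nice error bases [11] with abelian index group. The reduction of stabilizer absolutely maximally entangled (AME) states to prime power dimensions appears in [12], and our Appendix is a variant of it. Rigidity of two-party dense coding was studied in [13].

Section II fixes notation, and Section III defines the models. Section IV states the results, which are proved in Sections V–VII. Section VIII gives examples, and Section IX concludes. The Appendix constructs an MMSP from a group code.

## II. Preliminaries

### A. Access structure

We write $[n]=\{1,\dots,n\}$. An *access structure* is a pair $(\mathfrak A,\mathfrak B)$ of disjoint families of subsets of $[n]$, where $\mathfrak A$ is closed under supersets and $\mathfrak B$ under subsets. The $(r,t,n)$ structure has $\mathfrak A=\{A:|A|\ge r\}$ and $\mathfrak B=\{B:|B|\le t\}$.

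A subscript $B\subset[n]$ denotes restriction to $B$. Thus $D_B=\bigotimes_{j\in B}D_j$, and $\rho_B$ is a reduced state. All quantum systems have finite dimension.

### B. Weyl groups

Let $PU(d)$ be the group of $d\times d$ unitaries modulo phases, and let $W(g)$ be a unitary representing $g\in PU(d)$. A subset $H\subset PU(d)$ is *spanning* if the $W(g)$, $g\in H$, span all $d\times d$ matrices. A *Weyl group* is an abelian spanning subgroup. The operators $\mathsf X(a)\mathsf Z(b)$ over $\mathbb F_q$ or $\mathbb Z_d$, and their tensor products, are examples.

**Lemma 1.** *Let $H,H'$ be spanning subgroups of $PU(d)$ that commute elementwise. Then $H$ is a Weyl group. Every Weyl group has order $d^2$, is represented by mutually orthogonal unitaries, and contains every element of $PU(d)$ that commutes with it.*

*Proof.* For $g\in H$ and $h\in H'$, write $W(h)W(g)W(h)^\dagger=\lambda_g(h)W(g)$. The map $g\mapsto\lambda_g$ is a homomorphism into the character group of $H'$. It is injective because $H'$ is spanning. Hence $H$ is abelian. Taking traces gives $\operatorname{Tr}W(g)=0$ for $g\ne1$. So the $W(g)$ are orthogonal, and $|H|=d^2$.

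For a Weyl group $H$, apply this with $H'=H$. The characters $\lambda_g$ are distinct, so the joint eigenspaces of conjugation by $H$ are the lines $\mathbb CW(g)$. An element commuting with $H$ is represented by a joint eigenvector, and therefore lies in $H$. ∎

Given Weyl groups $V_1,\dots,V_n$, we write $V=\prod_jV_j$ additively and put $W(g)=\bigotimes_jW(g_j)$. The relation $W(g)W(h)=\chi(g,h)W(h)W(g)$ defines a nondegenerate alternating bicharacter $\chi$. The annihilator $L^\perp$ of a subgroup $L$ satisfies $|L||L^\perp|=d^{2n}$ and $L^{\perp\perp}=L$.

### C. Stabilizer schemes

Let $\mathcal M$ be a set of $M$ messages, one of which is called $0$. Suppose that $L^\perp\subset L\subset V$. Then the $W(h)$, $h\in L^\perp$, commute. Their $|L^\perp|$ joint eigenspaces are permuted transitively by $W(V)$, so each has dimension $d^n/|L^\perp|$. Let $\rho_L$ be the completely mixed state on one of them.

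**Definition 1.** A *stabilizer scheme* consists of $V,L,\rho_L$ and elements $\sigma_m\in V$ for $m\in\mathcal M$. Its *classical part* is the tuple of shares $\sigma_m+\ell$, with $\ell$ uniform on $L$. Its *quantum part* is $\rho_m=W(\sigma_m)\rho_LW(\sigma_m)^\dagger$.

The next lemma is the group form of the linear security criterion of [4].

**Lemma 2.** *For $K\subset[n]$, the states $(\rho_m)_K$ and $(\rho_{m'})_K$ are equal if $(\sigma_m-\sigma_{m'})_K\in L_K$, and orthogonal otherwise.*

*Proof.* The first case follows because $\rho_L$ is invariant under $W(L)$. In the second case, some character of $V_K$ is trivial on $L_K$ but not on $(\sigma_m-\sigma_{m'})_K$. It is given by an element $h\in L^\perp$ supported on $K$. The two states lie in different eigenspaces of $W(h)$. ∎

The distributions of the classical shares in $K$ are equal or disjoint under the same conditions. Hence the two parts are secure for the same access structures, and we speak of a secure stabilizer scheme.

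## III. Our models

### A. SS protocols

A CQSS protocol is a family of states $(\rho_m)_{m\in\mathcal M}$ on $D_1\otimes\cdots\otimes D_n$. It is *secure* if the $(\rho_m)_A$ are perfectly distinguishable for each $A\in\mathfrak A$, and $(\rho_m)_B$ does not depend on $m$ for each $B\in\mathfrak B$. Classical SS is the case of diagonal states. The rate of an SS or SPIR protocol is $\log M/\sum_j\log\dim D_j$.

### B. SPIR protocols

We use the model of [4]. Every server stores the files $w=(w_1,\dots,w_f)\in\mathcal M^f$.

> **Protocol 1: SPIR**
>
> **Step 1 (Preparation).** The servers hold systems $S_1,\dots,S_n$ and the user holds $E$, in a joint state $\Psi$. Shared randomness is included in $\Psi$.
>
> **Step 2 (User's encoding).** Given an index $k$, the user draws a classical query $q=(q_1,\dots,q_n)$ and sends $q_j$ to server $j$.
>
> **Step 3 (Servers' encoding).** Server $j$ applies a channel $S_j\to D_j$ determined by $q_j$ and $w$, and returns $D_j$. The resulting state is $\rho(w,q)$.
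>
> **Step 4 (Decoding).** For $A\in\mathfrak A$, the user measures $D_A\otimes E$, depending on $k$, $q$ and $A$.

This is an EASPIR protocol. It is a CQSPIR protocol if $E$ is trivial, and a classical one if in addition all systems are classical. A query is *possible for $k$* if it has positive probability given $k$.

**Definition 2.** Protocol 1 is *$\varepsilon$-secure* if the following conditions hold. It is *secure* if they hold with $\varepsilon=0$.

- **Correctness.** For all $w$, $k$, possible $q$ and $A\in\mathfrak A$, the outcome differs from $w_k$ with probability at most $\varepsilon$.
- **User secrecy.** For $B\in\mathfrak B$, the distributions of $q_B$ under any two indices have variational distance at most $\varepsilon$.
- **Server secrecy.** If $q$ is possible for $k$ and $w_k=w'_k$, then $\|\rho(w,q)-\rho(w',q)\|_1\le\varepsilon$.

A CQSPIR protocol is *unitary* if $S_j=D_j$ and all channels in Step 3 are unitary. The initial state may be any mixed state. Every linear CQSPIR protocol of [4] takes this form once its random Weyl operator is absorbed into the initial state.

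### C. Exchange condition

Fix positive integers $t$ and $c$.

**Definition 3.** A set $B\in\mathfrak B$ with $|B|=t$ is *tight* if every $i\notin B$ lies in some $C\subset B^c$ with $|C|=c$ and $B\cup C\in\mathfrak A$.

Given a tight set $B_0$, a pair $(j,i)\in B_0\times B_0^c$ is an *exchange* if $(B_0\setminus\{j\})\cup\{i\}$ is tight. The access structure satisfies the *exchange condition* if, for some tight $B_0$, each $j\in B_0$ occurs in at least one exchange and each $i\notin B_0$ occurs in at least two.

Every $(r,t,n)$ structure with $n\ge r>t\ge2$ satisfies this condition with $c=r-t$. Many other structures do so too, since the condition involves only $O(n)$ forbidden sets.

## IV. Main results

### A. Conversion without linearity

**Definition 4.** A *locally generated SS protocol* consists of a state $\Psi$ on $S_1\otimes\cdots\otimes S_n\otimes E$, channels $\Lambda_j^x:S_j\to D_j$, and a finite random tuple $X=(X_1,\dots,X_n)$ whose distribution depends on $m$. We require that the distribution of $X_B$ be independent of $m$ for $B\in\mathfrak B$, and that the states
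$$\rho_m=\mathbb E\big[(\Lambda_1^{X_1}\otimes\cdots\otimes\Lambda_n^{X_n})(\Psi)\big]$$
be perfectly distinguishable on $D_A\otimes E$ for $A\in\mathfrak A$.

**Theorem 1.** *For every access structure and every $f$, a locally generated SS protocol yields a secure EASPIR protocol with file set $\mathcal M$ and answer systems $D_j$. It uses only $\Psi$ and randomness shared among the servers. In particular, it is a CQSPIR protocol when $E$ is trivial.*

**Corollary 1.** *For every access structure and every $f\ge2$, a secure classical SS protocol with share alphabets $\mathcal X_j$ exists if and only if a secure classical SPIR protocol with answer alphabets $\mathcal X_j$ and the same $\mathcal M$ exists. Hence the two optimal rates coincide. If $|\mathcal X_j|\le d_j^2$, such an SS protocol also yields an EASPIR protocol with $\dim D_j=d_j$.*

### B. Rigidity of optimal CQSPIR protocols

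Let all answers have dimension $d\ge2$, and let $f\ge2$. If a tight set exists, every secure CQSPIR protocol satisfies $M\le d^{2c}$ by Lemmas 3 and 4 below. We call a protocol *optimal* if $M=d^{2c}$. For the $(r,t,n)$ structure, this means the rate $2(r-t)/n$.

**Theorem 2.** *Assume the exchange condition. Consider all optimal CQSPIR protocols if $n=2t$, and all optimal unitary ones otherwise.*

1. *If such a protocol is secure and $q$ is possible for $k$, then $\rho(w,q)=\rho_{w_k}$, where $(\rho_m)$ is the quantum part of a secure stabilizer scheme with $|L|=d^{2t}$.*
2. *If such an $\varepsilon$-secure protocol exists for every $\varepsilon>0$, then a secure stabilizer scheme with $M=d^{2c}$ and $|L|=d^{2t}$ exists.*
3. *Conversely, every secure stabilizer scheme yields a secure unitary CQSPIR protocol with the same $M$ and $d$, for every $f$.*

In part 2, the number of files, the query size and the amount of entanglement may all depend on $\varepsilon$.

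### C. Characterization by MMSP

An *$(n,t,n)$-MMSP of width $a$ over $\mathbb F_p$* is an invertible $2an\times2an$ matrix $(G^{(1)},G^{(2)},F)$ with the following properties.

- Each server owns $2a$ rows, which carry the standard symplectic form.
- The three blocks have $an$, $a(2t-n)$ and $2a(n-t)$ columns.
- The columns of $G^{(1)}$ are mutually orthogonal in the symplectic form.
- The rows of $(G^{(1)},G^{(2)})$ owned by any $t$ servers form an invertible matrix.

This is the MMSP used in [4] for linear CQSPIR of optimal rate, with $a$ systems of dimension $p$ at each server.

**Theorem 3.** *Let $n>t\ge\max\{2,n/2\}$, $d\ge2$ and $f\ge2$. For the $(n,t,n)$ structure, the following conditions are equivalent. When $t>n/2$, the protocols in (A1) and (A2) are understood to be unitary.*

- **(A1)** *There is a secure CQSPIR protocol of rate $2(n-t)/n$ with $f$ files and answers of dimension $d$.*
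- **(A2)** *For every $\varepsilon>0$, there is an $\varepsilon$-secure CQSPIR protocol of this rate and dimension with at least two files.*
- **(A3)** *For every prime power $p^a$ exactly dividing $d$, there is an $(n,t,n)$-MMSP of width $a$ over $\mathbb F_p$.*

Thus, in these classes, non-linear protocols reach no dimension that is not already reached by a tensor product of linear ones.

### D. Separation between CQSS and CQSPIR

**Corollary 2.** *Consider the $(n,n/2,n)$ structure, with $n=4$ or $n\ge8$ even, and protocols of rate one with local dimension $d$.*

1. *If $d\equiv2\pmod4$, there is $\varepsilon_0(n,d)>0$ such that no CQSPIR protocol with $f\ge2$ is $\varepsilon_0$-secure.*
2. *A secure CQSS protocol exists for all sufficiently large $d$.*
3. *For $n=4$, a secure CQSS protocol exists if and only if $d\ge3$, and a secure CQSPIR protocol with $f\ge2$ exists if and only if $d\not\equiv2\pmod4$.*

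*Remark 1.* At rate one, the decoder separates $d^n$ states in dimension $d^n$ without error, so it consists of rank-one projections. Server secrecy then follows from correctness. Hence the zero-error statements for $r=n=2t$ also cover non-symmetric quantum PIR.

*Remark 2.* The separation is due to the queries being classical. With quantum queries, the user could distribute a fresh copy of $\rho_{w_k}$ for every possible $w$, and the servers would return the copy labelled by their actual files. This converts every CQSS protocol.

## V. Conversion from SS to SPIR

*Proof of Theorem 1.* We first make the probabilities rational. Consider all families of distributions for $X$, indexed by $m$, that vanish outside the original supports and have $m$-independent marginals on every $B\in\mathfrak B$. They form a nonempty polytope defined over $\mathbb Q$, which has a rational vertex. Shrinking the supports preserves perfect distinguishability. We may therefore write $X=X(m,u)$, with $u$ uniform on a finite set $\mathcal U$.

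> **Protocol 2: SPIR from a locally generated SS protocol**
>
> **Step 1.** The parties share $\Psi$. The servers also share a uniform $u\in\mathcal U$.
>
> **Step 2.** For every $v\in\mathcal M^f$, the user draws an independent uniform permutation $\pi_v$ of $\mathcal U$. Server $j$ receives the table $q_j(v,u')=X_j(v_k,\pi_v(u'))$, for all $v\in\mathcal M^f$ and $u'\in\mathcal U$.
>
> **Step 3.** Server $j$ applies $\Lambda_j^x$ with $x=q_j(w,u)$.
>
> **Step 4.** The user applies the SS decoder.

For each fixed query, $\pi_w(u)$ is uniform, so $\rho(w,q)=\rho_{w_k}$. This gives correctness and server secrecy.

For $B\in\mathfrak B$, the row $q_B(v,\cdot)$ is a uniformly random ordering of the multiset $\{X_B(v_k,u')\}_{u'\in\mathcal U}$. This multiset does not depend on $v_k$, and different rows are independent. This gives user secrecy. ∎

The tables are exponentially large in $f$. They can be reused for any number of file blocks with fresh copies of $\Psi$ and $u$.

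*Proof of Corollary 1.* A classical SS protocol is locally generated, with $\Lambda_j^x$ outputting $x$. Letting $\Lambda_j^x$ instead send $x$ by dense coding gives the EA statement. The conversion from classical SPIR to SS is the first main result of [3]. ∎

*Proof of Theorem 2, part 3.* The servers share $\rho_L$. For every $v\in\mathcal M^f$, the user draws an independent uniform $\ell_v\in L$ and sends the $j$-th component of $\sigma_{v_k}+\ell_v$ to server $j$. Each server applies the Weyl operator given by its entry for $v=w$. The resulting state is $\rho_{w_k}$, which gives correctness and server secrecy. User secrecy is the secrecy of the classical part. ∎

## VI. Proof of rigidity

We prove parts 1 and 2 of Theorem 2 together. Take a sequence of $\varepsilon$-secure protocols with $\varepsilon\to0$. For part 1, take the constant sequence and relabel the files so that $k=1$. We use only the databases $w=(m,m',0,\dots,0)$, and we put $s=n-t$.

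### A. The received states

**Lemma 3.** *Along a subsequence, there are queries $q$ possible for index 1, and queries $q^B$ possible for index 2 with $(q^B)_B=q_B$ for each $B\in\mathfrak B$, such that*
$$\rho(w,q)\to\rho_m,\qquad\rho(w,q^B)\to\rho^B_{m'}.$$
*Both limit families are perfectly distinguishable on every $A\in\mathfrak A$, and $(\rho_m)_B=(\rho^B_{m'})_B$ for all $m,m'$. For a secure protocol, $q$ may be any query possible for index 1.*

*Proof.* Under index 1, the probability that $q_B$ takes a value impossible under index 2 is at most $\varepsilon$. For $\varepsilon<2^{-n}$, a union bound gives $q$ and all the $q^B$. For $\varepsilon=0$, every possible $q$ works.

States and measurements on $D_{[n]}$ range over compact sets, so they converge along a subsequence. Server secrecy shows that the two limits depend only on $m$ and only on $m'$, respectively. The limiting measurements decode without error. Finally, the servers in $B$ apply the same channels for $q$ and $q^B$, so the reduced states on $B$ agree. ∎

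In particular, $(\rho_m)$ is a secure CQSS protocol. The next lemma applies both to $(\rho_m)$ and to $(\rho^B_{m'})$.

**Lemma 4.** *Let $B$ be tight. Suppose that $M$ states agree on $B$ and are perfectly distinguishable on every $A\in\mathfrak A$. Then $M\le d^{2c}$. If $M=d^{2c}$, each of these states has the form*
$$\rho=J(\Phi\otimes\tau)J^\dagger.\tag{1}$$
*Here $\Phi$ is maximally entangled between $D_{B^c}$ and a copy $\tilde D$ of it, $\tau$ is a full-rank state on a system $Y$, and $J:\tilde D\otimes Y\to D_B$ is an isometry.*

*Proof.* Let $m$ be uniform, and take $C$ as in Definition 3. In terms of von Neumann entropy,
$$\log M=I(m;D_C|D_B)=H(D_C|D_B)-H(D_C|D_B,m)\le2c\log d.$$
Equality forces $H(D_C|D_B)=-c\log d$ in each state $\rho$ of the family.

Let $R$ purify $\rho$. Then $H(D_C|D_{B^c\setminus C}R)=c\log d$, so $D_C$ is completely mixed and independent of $D_{B^c\setminus C}R$. By tightness, every $D_i$ with $i\notin B$ is therefore completely mixed and independent of $D_{B^c\setminus\{i\}}R$. Hence the state of $D_{B^c}R$ is $(I/d^s)\otimes\rho_R$. Uniqueness of purification gives (1). ∎

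We record two consequences. First, if $n=2t$, then $Y$ is trivial, so $\rho$ is pure and maximally entangled across $B|B^c$. Second, for $C\subset B^c$ and unitaries $u,v$ on $D_C$, (1) gives
$$\operatorname{Tr}\big[(u\rho_{B\cup C}u^\dagger)(v\rho_{B\cup C}v^\dagger)\big]=\kappa\,|\operatorname{Tr}u^\dagger v|^2,\tag{2}$$
where $\kappa>0$ does not depend on $u,v$.

### B. The message is encoded by local unitaries

**Lemma 5.** *For every tight $B$ and every $m$, there is a product unitary $T^B_m=\bigotimes_{i\notin B}T^B_{m,i}$ such that $\rho_m=T^B_m\rho_0(T^B_m)^\dagger$.*

*Proof.* It suffices to show that each $\rho_m$ is carried to the single state $\rho^B_0$ by a product unitary on $B^c$. Fix $w=(m,0,\dots,0)$.

For unitary protocols, $\rho(w,q)$ and $\rho(w,q^B)$ are related by such a unitary, because the servers in $B$ act identically. The claim passes to the limit by compactness.

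Now let $n=2t$, with arbitrary channels. By Lemma 4, $\rho_m$ and $\rho_0^B$ are given by vectors $\phi$ and $\phi'$ that are maximally entangled across $B|B^c$. Hence $\phi'=T\phi$ for some unitary $T$ on $D_{B^c}$. For an operator $a$ on $D_{B^c}$, let $\mu(a)$ be the unique operator on $D_B$ with $\mu(a)\phi=a\phi$. The map $\mu$ is an anti-isomorphism and preserves unitarity.

Take distinct $i,j\notin B$, and unitaries $a$ on $D_i$ and $b$ on $D_j$. Put $x=\mu(a)$ and $y=\mu(T^\dagger bT)$. Then
$$x\phi=a\phi,\qquad y\phi'=b\phi'.\tag{3}$$

In each protocol of the sequence, purify the initial state and add local ancillas, obtaining a vector $\Psi$. With enough ancillas, the channels for $q$ and $q^B$ become local unitaries followed by discarding subsystems. For the servers in $B$, we use the same unitaries for both queries.

Pull the four operators back through these unitaries. We use $q$ for $a$, $q^B$ for $b$, and the common unitaries on $B$ for $x$ and $y$. This gives unitaries $\hat a$ at server $i$, $\hat b$ at server $j$, and $\hat x,\hat y$ at the servers in $B$. Every pair of them other than $(\hat x,\hat y)$ acts on disjoint sets of servers and therefore commutes.

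By (3) and Lemma 3, $\hat x\Psi\approx\hat a\Psi$ and $\hat y\Psi\approx\hat b\Psi$, where $\approx$ means that the norm of the difference tends to zero. Therefore
$$\hat x\hat y\Psi\approx\hat x\hat b\Psi=\hat b\hat x\Psi\approx\hat b\hat a\Psi=\hat a\hat b\Psi\approx\hat a\hat y\Psi=\hat y\hat a\Psi\approx\hat y\hat x\Psi.$$
On the other hand,
$$\|[\hat x,\hat y]\Psi\|^2=\operatorname{Tr}\big(\rho(w,q)_B[x,y]^\dagger[x,y]\big)\to d^{-t}\operatorname{Tr}\big([x,y]^\dagger[x,y]\big).$$
Hence $[x,y]=0$, and so $[a,T^\dagger bT]=0$.

This holds for all $i\ne j$ in $B^c$. Thus conjugation by $T$ maps the operator algebra of each $D_j$ onto itself. Automorphisms of matrix algebras are inner, so $T$ is a product unitary. ∎

### C. Local symmetries form a stabilizer structure

Let $\Gamma\subset PU(d)^n$ be the group of product unitaries that leave $\rho_0$ invariant. For every tight $B$, the following facts hold.

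**(B1)** *An element of $\Gamma$ that is trivial on $B$ is trivial.* Indeed, for such an element $g$, (2) with $C=B^c$ gives $|\operatorname{Tr}g|=d^s$. So $g$ is a scalar.

**(B2)** *For $i\notin B$, the set $\{T^B_{m,i}\}_m$ is spanning.* Take $C\ni i$ as in Definition 3. The states $(\rho_m)_{B\cup C}$ are orthogonal. By (2), the $d^{2c}$ operators $\bigotimes_{l\in C}T^B_{m,l}$ are orthogonal, so they form a basis of the operators on $D_C$. Their $i$-th factors must therefore span.

Let $B_0$ be as in the exchange condition, and put $N=B_0^c$. For $j\in B_0$, let $\Gamma_j$ be the subgroup of $\Gamma$ supported on $N\cup\{j\}$. Let $\Gamma_{j,l}\subset PU(d)$ be its projection to server $l$.

*Step 1: Exchanges produce symmetries.* Let $(j,i)$ be an exchange and $B=(B_0\setminus\{j\})\cup\{i\}$. By Lemma 5,
$$g_m=(T^B_m)^\dagger T^{B_0}_m\in\Gamma_j.\tag{4}$$
Its $i$-th component is $T^{B_0}_{m,i}$, and its $j$-th component is $(T^B_{m,j})^\dagger$. By (B2), both $\Gamma_{j,i}$ and $\Gamma_{j,j}$ are spanning.

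*Step 2: The symmetries define Weyl groups.* For $j\ne j'$, the commutator of an element of $\Gamma_j$ with an element of $\Gamma_{j'}$ lies in $\Gamma$ and is trivial on $B_0$. By (B1), $\Gamma_j$ and $\Gamma_{j'}$ commute.

For $i\in N$, choose two exchanges $(j,i)$ and $(j',i)$. The groups $\Gamma_{j,i}$ and $\Gamma_{j',i}$ are spanning and commute. By Lemma 1, $V_i:=\Gamma_{j,i}$ is a Weyl group, and it contains $\Gamma_{j'',i}$ for every $j''\in B_0$.

For $j\in B_0$, the commutator of two elements of $\Gamma_j$ is now trivial on $N$, so it is supported on $\{j\}$. Since $j$ occurs in an exchange, it lies outside some tight set, and (B1) shows that this commutator is trivial. Thus $V_j:=\Gamma_{j,j}$ is abelian and spanning, that is, a Weyl group.

*Step 3: $\rho_0$ is a stabilizer code state.* Put $V=\prod_lV_l$ and $L=\Gamma\cap V$. The group $L$ contains every $\Gamma_j$, so its projection to $V_{B_0}$ is surjective. This projection is injective by (B1). Hence $|L|=d^{2t}$ and $|L^\perp|=d^{2s}$.

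The state $(\rho_0)_{B_0}$ is invariant under all of $V_{B_0}$, so it is completely mixed. By (1), $\rho_0$ is then completely mixed on a subspace of dimension $d^{t-s}$.

Expand $\rho_0$ in the basis $\{W(h)\}_{h\in V}$. Invariance under $L$ removes all terms with $h\notin L^\perp$. Therefore
$$d^{s-t}=\operatorname{Tr}\rho_0^2=d^{-n}\sum_{h\in L^\perp}|\operatorname{Tr}\rho_0W(h)|^2\le d^{2s-n}=d^{s-t}.$$
Equality means that every $W(h)$, $h\in L^\perp$, acts as a scalar on the support of $\rho_0$. These operators commute up to phases and have a common eigenvector, so they commute. Thus $L^\perp\subset L^{\perp\perp}=L$. Their joint eigenspaces have dimension $d^n/d^{2s}=d^{t-s}$, so $\rho_0=\rho_L$.

*Step 4: The other states are Weyl translates.* Every $i\in N$ occurs in an exchange, so (4) gives $T^{B_0}_{m,i}\in V_i$. Hence $\sigma_m:=T_m^{B_0}$ belongs to $V$, and $\rho_m=W(\sigma_m)\rho_LW(\sigma_m)^\dagger$. This stabilizer scheme is secure by Lemma 3.

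For a secure protocol, server secrecy gives $\rho(w,q)=\rho_{w_1}$ for every $w$. This completes the proof of Theorem 2. ∎

## VII. Proofs of Theorem 3 and Corollary 2

*Proof of Theorem 3.* Clearly (A1) implies (A2).

Assume (A2). Theorem 2 gives a secure stabilizer scheme with $|L|=d^{2t}$ and $M=d^{2(n-t)}=|V/L|$. By correctness, the cosets $\sigma_m+L$ are distinct, so they exhaust $V$. Secrecy and Lemma 2 then give $L_B=V_B$ whenever $|B|=t$. Comparing orders, each projection $L\to V_B$ is bijective. Lemma 6 in the Appendix yields (A3).

Assume (A3). For each $p$, take the standard Weyl group $\mathbb F_p^{2a}$ at every server. Let $L$ be the column space of $(G^{(1)},G^{(2)})$, and put $\sigma_m=Fm$. The column space of $G^{(1)}$ equals its own annihilator, so $L^\perp\subset L$. By Lemma 2, this is a secure stabilizer scheme. The tensor product over all $p$ is a secure stabilizer scheme with dimension $d$ and $M=d^{2(n-t)}$. Part 3 of Theorem 2 gives (A1). ∎

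For $n=2t$, an AME$(n,d)$ state is a pure state of $n$ systems of dimension $d$ whose reductions to any $t$ systems are completely mixed. We use the following known results.

- No AME$(n,2)$ state exists for $n=4$ [14] or for even $n\ge8$ [15].
- An AME$(4,6)$ state exists [16].
- Suppose that $\mathcal C\subset[d]^n$ projects bijectively onto every $t$ coordinates. Then $d^{-t/2}\sum_{x\in\mathcal C}|x\rangle$ is an AME state [17].
- Such a set $\mathcal C$ exists for $n=4$ and $d\ne2,6$, by the existence of two orthogonal Latin squares [18]. For fixed $n$, it exists for all large $d$, by [19, Theorem 1.7] applied to the complete $n$-partite $t$-uniform hypergraph. This application is also noted in [20].

*Proof of Corollary 2.* Let $d\equiv2\pmod4$. Condition (A3) would give an MMSP of width one over $\mathbb F_2$. Its stabilizer state has reductions to $t$ qubits that are invariant under all Pauli operators. It would therefore be an AME$(n,2)$ state, which does not exist. So (A2) fails, which proves part 1.

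Given an AME$(n,d)$ state, apply the $d^{2t}$ Weyl operators of $t$ fixed players to it. The resulting states are orthonormal and are all AME. They form a secure CQSS protocol of rate one. This proves part 2 and, for $n=4$, existence for all $d\ge3$. Conversely, Lemma 4 shows that every state of a rate-one CQSS protocol is AME, which excludes $(n,d)=(4,2)$.

Finally, if $d\not\equiv2\pmod4$, every prime power factor of $d$ is at least 3. Example 1 below verifies (A3) for $n=4$. ∎

## VIII. Examples

**Example 1 (four servers).** Let $p^a\ge3$ and $\alpha\in\mathbb F_{p^a}\setminus\{0,1\}$. The code
$$\mathcal C=\{(x,\,y,\,x+y,\,x+\alpha y):x,y\in\mathbb F_{p^a}\}$$
is maximum distance separable, and so is its dual. The space $L=\mathcal C\times\mathcal C^\perp$ equals its own annihilator under the trace symplectic form, and it projects bijectively onto any two servers. An $\mathbb F_p$-basis of $L$, completed to a basis of the whole space, is a $(4,2,4)$-MMSP of width $a$.

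Thus rate-one CQSPIR is possible for $d=3,4,5,7,8,9$. For $d=6$, a secret with $6^4$ values can be shared, but a file with $6^4$ values cannot be privately retrieved.

**Example 2 (unitarity is needed in Theorem 2 when $t>n/2$).** Take the $(3,2,3)$ structure, $d=5$, and $m=(m_1,m_2)\in\mathbb F_5^2$. Put $\lambda=2$ if $m_2=0$, and $\lambda=3$ otherwise. Choose $X_j=(x_j,z_j)\in\mathbb F_5^2$ uniformly subject to
$$x_3=x_1+\lambda(x_2-x_1)+m_1,\qquad z_1+z_2+z_3=m_2.$$
Any two of the $X_j$ are jointly uniform.

The parties share $5^{-1/2}\sum_y|y,y,y\rangle$, and party $j$ applies $\mathsf X(x_j)\mathsf Z(z_j)$. Measuring $\mathsf X(1)^{\otimes3}$ reveals $m_2$. Measuring the coordinate differences then reveals $m_1$. Theorem 1 turns this into an optimal CQSPIR protocol, which uses shared randomness.

In a secure stabilizer scheme for this structure, Lemma 2 shows that any two states differ by a unitary on $D_3$ alone. Here, measuring $D_1,D_2$ in the computational basis with outcomes $y_1,y_2$ leaves $D_3$ in the state $|y_1+\lambda(y_2-y_1)+m_1\rangle$. Since $y_1+3(y_2-y_1)$ is not a function of $y_1+2(y_2-y_1)$, no such unitary relates the cases $m_2=0$ and $m_2\ne0$. Hence part 1 of Theorem 2 fails for this non-unitary protocol.

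## IX. Conclusion

We have examined the correspondence between SS, SPIR and MMSPs without assuming linearity. Classical SS and SPIR are equivalent for every access structure. In the CQ setting, optimal SPIR protocols are rigid: under the exchange condition they return stabilizer states when half of the servers collude, and unitary ones return stabilizer code states at all larger collusion levels. When all servers respond, these protocols exist exactly when the corresponding MMSPs exist. Quantum SS is not subject to this restriction, and so it is possible in dimensions where SPIR is not.

Our separation concerns exact dimensions, not asymptotic rates, and the constant $\varepsilon_0$ comes from compactness and is not explicit. We have not classified the optimal protocols for $t<n/2$, or the non-unitary ones for $t>n/2$. It also remains open whether some access structure separates the asymptotic rates of CQSS and CQSPIR, and whether every EA secret sharing protocol can be converted into an EASPIR protocol.

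## Appendix: From a group code to an MMSP

**Lemma 6.** *Let $V_1,\dots,V_n$ be Weyl groups of order $d^2$, and let $L^\perp\subset L\subset V$. Suppose that $L\to V_B$ is bijective whenever $|B|=t$. If $p^a$ exactly divides $d$, then there is an $(n,t,n)$-MMSP of width $a$ over $\mathbb F_p$.*

*Proof.* Let $|B|=t$. An element of $L^\perp$ supported on $B$ annihilates $L_B=V_B$, so it is zero. Comparing orders, $L^\perp\to V_{B^c}$ is bijective.

For a finite abelian group $H$ and $k\ge1$, put $H[e]=\{x:ex=0\}$ and
$$E_k(H)=H[p^k]\big/\big(H[p^{k-1}]+pH[p^{k+1}]\big).$$
This is a functor to $\mathbb F_p$-vector spaces, and it commutes with direct sums. On a cyclic group of prime power order, it gives $\mathbb F_p$ if the order is $p^k$ and zero otherwise. Hence
$$\sum_kk\dim E_k(V_j)=2a.\tag{5}$$

For $x,y\in V_j[p^k]$, put $\beta(x,y)=\chi(x,y)^{p^{k-1}}$. Its values are $p$-th roots of unity, which we identify with $\mathbb F_p$. It is trivial when $y\in V_j[p^{k-1}]$ or $y\in pV_j[p^{k+1}]$. So it defines an alternating form on $E_k(V_j)$.

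This form is nondegenerate. Indeed, if $\beta(x,\cdot)$ is trivial, then $p^{k-1}x\in V_j[p^k]^\perp=p^kV_j$. Writing $p^{k-1}x=p^kz$, we get $z\in V_j[p^{k+1}]$ and $x-pz\in V_j[p^{k-1}]$. So $x$ is zero in $E_k(V_j)$.

Let $L^{(k)}$ and $S^{(k)}$ be the images of $E_k(L)$ and $E_k(L^\perp)$ in $E_k(V)=\bigoplus_jE_k(V_j)$. Functors preserve isomorphisms, so these spaces project bijectively onto $E_k(V_B)$ and $E_k(V_{B^c})$, respectively. Their dimensions therefore add up to $\dim E_k(V)$. They are orthogonal under $\beta$, and $S^{(k)}\subset L^{(k)}$. Hence $(L^{(k)})^\perp=S^{(k)}\subset L^{(k)}$.

Now take the direct sum of $k$ copies of $L^{(k)}$ over all $k$, and choose a symplectic basis at each server. By (5), this gives a subspace $L'\subset(\mathbb F_p^{2a})^n$ that contains $L'^\perp$ and projects bijectively onto any $t$ servers. Extend $L'^\perp$ to a maximal isotropic subspace, which lies in $L'$, and let $G^{(1)}$ be a basis of it. Extend $G^{(1)}$ by $G^{(2)}$ to a basis of $L'$, and then by $F$ to a basis of the whole space. This is the required MMSP. ∎
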